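\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\vungoc}{V\~u Ng\d{o}c}

\title{On the symplectic classification of hypersemitoric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
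Efstathiou, Hohloch and Santos used action variables to attach an affine invariant to every compact simple hypersemitoric system. We classify hypersemitoric systems symplectically, assuming neither compactness nor simplicity. Simple systems correspond bijectively to their leaf spaces, equipped with the momentum map and the integral affine structure, and the spaces that occur are characterized by explicit local models. For arbitrary systems one adds the non-Hausdorff space of orbits and one cohomology class on it. Examples show that the affine structure alone does not suffice in general.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

An integrable system on a symplectic four-manifold is a pair $F=(J,H)$ of Poisson commuting functions that are independent almost everywhere. Global symplectic classifications of such systems are known under assumptions on their symmetries and singularities. Delzant \cite{De} classified compact toric systems by polygons. Pelayo \& \vungoc\ \cite{PV1,PV2} and Palmer \& Pelayo \& Tang \cite{PPT} classified semitoric systems, where $J$ generates a circle action and focus-focus points may occur. In both classes the fibers are connected and there are no hyperbolic singularities.

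Hypersemitoric systems keep the circle action but allow all nondegenerate singularities, as well as parabolic ones. By Hohloch \& Palmer \cite{HP}, every compact four-dimensional Hamiltonian $S^1$-space underlies such a system. Efstathiou \& Hohloch \& Santos \cite[Theorem 1.1]{EHS} associated an affine invariant with each compact \emph{simple} hypersemitoric system, and named the classification as the goal of their work. Their invariant consists of the images of the action variables, taken sheet by sheet after suitable cuts.

A related problem, posed by Bolsinov \& Matveev \& Miranda \& Tabachnikov \cite{BMMT}, asks when the action variables determine a singular Lagrangian fibration. They do so for simple Morse functions on surfaces (Dufour \& Molino \& Toulet \cite{DMT}, Izosimov \& Khesin \& Mousavi \cite{IKM}) and near simple focus-focus fibers (\vungoc\ \cite{VN}). Parabolic orbits were treated in the analytic category by Bolsinov \& Guglielmi \& Kudryavtseva \cite{BGK}, and higher $A_n$ singularities by Kudryavtseva \cite{Ku}. The closest earlier result is that of Kudryavtseva \& Martynchuk \cite{KM}: in the smooth category, the actions are complete invariants near parabolic orbits, near cuspidal tori, and near the flap of a Hamiltonian Hopf bifurcation. On the global side, Zung \cite{Zu} showed that a Lagrangian class compares systems whose singular fibers are already known to have equivalent neighborhoods.

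\subsection{Our results}
A \emph{leaf} is a connected component of a fiber of $F$. Let $B$ be the space of leaves, called the unfolded momentum domain in \cite{EHS}. Let $\cA$ be the sheaf on $B$ of action functions, i.e., of functions whose Hamiltonian flow is $2\pi$-periodic. We call $(B,F,\cA)$ the \emph{affine invariant}. The planar regions of \cite{EHS} are images of maps $(J,I)$ with $I$ a section of $\cA$, so this triple determines them. One has to remember more than these images, since already the polygon of a semitoric system is not a complete invariant.

We call elliptic-regular and elliptic-elliptic points \emph{elliptic}, and all other singular points \emph{non-elliptic}. The remaining orbits of the flows of $J$ and $H$, once the non-elliptic ones are removed, form a surface $O$ with corners, which need not be Hausdorff. The obstruction to a Lagrangian section over $O$ is a cohomology class $c$. We call $(B,F,\cA,O,c)$ the \emph{refined invariant}. Abstract data of either kind are \emph{admissible} if they are locally those of one of the explicit models in Section~\ref{s.models}. Our main result is the following.

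\begin{theorem}\label{t.all}
The refined invariant gives a bijection between isomorphism classes of hypersemitoric systems and isomorphism classes of admissible refined data. Every isomorphism of refined invariants is induced by an isomorphism of systems.
\end{theorem}

A leaf is \emph{simple} if it contains at most one non-elliptic orbit, and a system is simple if all its leaves are. This includes the simple systems of \cite{EHS}. For them, $O$ and $c$ are not needed.

\begin{theorem}\label{t.simple}
The affine invariant gives a bijection between isomorphism classes of simple hypersemitoric systems and isomorphism classes of simple admissible affine data. Every isomorphism between the affine invariants of two simple systems is induced by an isomorphism of systems.
\end{theorem}

Corollary~\ref{c.fibration} deduces a positive answer to the problem of \cite{BMMT} for this class and for maps preserving $J$.

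The mildest non-simple leaves are \emph{crossings}. A crossing contains exactly two non-elliptic orbits, both hyperbolic-regular with trivial isotropy, and their curves of critical values meet transversally. We call a system \emph{transverse} if each leaf is simple or a crossing. An isomorphism of affine invariants is \emph{coherent} if it respects the graphs of the crossings; see Section~\ref{s.local}.

\begin{theorem}\label{t.transverse}
Let $\psi$ be an isomorphism between the affine invariants of two transverse systems $M$ and $\tilde M$. Then $\psi$ is induced by an isomorphism of systems if and only if it is coherent and a class $\ob(\psi)\in H^2(B,\cA)$ vanishes. For fixed $M$, every class occurs for some $\tilde M$ and $\psi$.
\end{theorem}

Simplicity cannot be dropped from Theorem~\ref{t.simple}.

\begin{proposition}\label{p.sharp}
There is a one-parameter family of pairwise non-isomorphic compact hypersemitoric systems with the same affine invariant. There are also infinitely many pairwise non-isomorphic compact transverse systems that have the same affine invariant and are isomorphic near every leaf.
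\end{proposition}

For systems that are not transverse we do not reduce the class $c$ to a list of numbers and power series. The proofs have three main steps:
\begin{itemize}
\item The germ at a non-elliptic orbit is determined by the times that trajectories need to pass it.
\item Consequently, an isomorphism defined away from the non-elliptic orbits extends over them, after a correction near the parabolic ones.
\item For a simple system, the actions give isomorphisms near all leaves. These can be glued because every two-dimensional stratum of $B$ reaches an elliptic boundary or infinity.
\end{itemize}

\subsection{Structure of the paper}
\begin{itemize}
\item Section~\ref{s.prelim} fixes conventions and local normal forms.
\item Section~\ref{s.inv} defines the invariants and the local models.
\item Section~\ref{s.rigid} compares germs at non-elliptic orbits.
\item Section~\ref{s.ext} proves the extension theorem and Theorem~\ref{t.all}.
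\item Section~\ref{s.simple} proves Theorems~\ref{t.simple} and~\ref{t.transverse}.
\item Section~\ref{s.examples} contains the examples for Proposition~\ref{p.sharp}.
\end{itemize}

\section{Preliminaries}\label{s.prelim}

\subsection{Hypersemitoric systems}
We work in the $C^\infty$ category and use the convention $\iota_{X_f}\omega=-df$. As in \cite{HP,EHS}, an integrable system $(M,\omega,F=(J,H))$ on a connected four-manifold is \textbf{hypersemitoric} if $J$ is proper and generates an effective $S^1$-action, and every degenerate singular point is parabolic. Objects belonging to a second system carry a tilde. An \textbf{isomorphism} is a symplectomorphism $\varphi$ with $\tilde F\circ\varphi=F$.

Let $\Phi^\tau$, $\tau\in\R^2$, be the time-one map of $\tau_1X_J+\tau_2X_H$. An \textbf{orbit} is an orbit of this $\R^2$-action. The \textbf{reduced flow} is the flow induced by $X_H$ on $M/S^1$. We write $(j,h)$ for the coordinates on the target of $F$, and $\exp(f)$ for the time-$2\pi$ map of $X_f$. Thus $\exp(f\circ F)$ acts on each fiber as $\Phi^{2\pi\,df}$. The circle acts freely at regular points, because $dJ$ and $dH$ are dependent at points with nontrivial isotropy.

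We denote the closed set of non-elliptic points by $\Sigma$, and put $M^\circ=M\setminus\Sigma$.

\begin{remark}
It is also common to allow $\tilde F\circ\varphi=g\circ F$, where $g$ is a diffeomorphism of the plane preserving $j$. Replacing $F$ by $g\circ F$ changes none of $B,\cA,O,c$. So our theorems give the classification for this equivalence too: one considers the map $F\colon B\to\R^2$ up to $g$.
\end{remark}

\subsection{Regular and elliptic points}
We use the following normal forms \cite{El,DM,MZ}. Each point of $M^\circ$ is the origin of coordinates in which
\begin{equation}\label{e.chart}
\omega=\sum_{i=1}^2dy_i\wedge dx_i,\qquad F=g(q_1,q_2),\qquad q_i=y_i\ \text{ or }\ q_i=\tfrac12(x_i^2+y_i^2),
\end{equation}
where $g$ is a local diffeomorphism. In the second case the index $i$ is called elliptic. Each compact orbit in $M^\circ$ has a neighborhood symplectomorphic to a neighborhood of an orbit in $(T^*S^1)^k\times\C^{2-k}$, on which $F$ is a local diffeomorphism composed with the toric momentum map.

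The noncompact orbits in $M^\circ$ are regular cylinders, or lines in surfaces fixed by $S^1$. On such a surface the elliptic function $q_i$ is $\pm J$ plus a constant.

\subsection{Non-elliptic points}
A \textbf{planar block} is a neighborhood of the circle $p=\{x=y=0,\ j=j_0\}$ in $\R^2_{x,y}\times S^1_\theta\times\R_j$, with
\begin{equation}\label{e.block}
\omega=dj\wedge d\theta+dx\wedge dR,\qquad R=\int_0^y\rho\,dy,\qquad F=\bigl(j,\ \kappa(y^2+V(x,j))\bigr).
\end{equation}
Here $\rho(x,y,j)>0$ is an arbitrary smooth function and $\kappa=\pm1$. There are four kinds.
\begin{itemize}
\item \textbf{Saddle}: $\kappa=1$ and $V=b(j)-x^2$.
\item \textbf{Twisted saddle}: the quotient of a saddle with $\rho(-x,-y,j)=\rho(x,y,j)$ by $(x,y,\theta)\mapsto(-x,-y,\theta+\pi)$.
\item \textbf{Cut saddle}: the part $\pm(j-j_0)\ge0$ of a saddle, with the circles over $j_0$ collapsed, so that $\sqrt{2|j-j_0|}\,e^{\pm i\theta}$ is a smooth coordinate. Here $p$ is a hyperbolic-elliptic point.
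\item \textbf{Cusp}: $V=x^3+a(j)x+b(j)$ with $a(j_0)=0\neq a'(j_0)$.
\end{itemize}
A \textbf{focus-focus block} is a neighborhood of $p=0$ in $\C^2$, with
\begin{equation}\label{e.ff}
\omega=\operatorname{Re}(d\zeta\wedge dz),\qquad z\zeta=q_2-iq_1,\qquad J=j_0+q_1,\qquad q_2=Q(J,H),\quad \partial_hQ>0.
\end{equation}

\begin{lemma}
Every non-elliptic orbit $p$ has a neighborhood isomorphic to a block.
\end{lemma}
\begin{proof}
If $dJ\ne0$ along $p$, the stabilizer in $S^1$ acts faithfully by rotations on the symplectic slice $\R^2$. For order at least $3$, an invariant Hessian is definite or zero. For order $2$, an invariant function has no cubic term. So the stabilizer is trivial or $\Z_2$ at a hyperbolic point, and trivial at a parabolic point. The slice theorem gives equivariant coordinates $(x,y,\theta,j)$, on a double cover if necessary. If $p$ lies on a fixed surface, it is a saddle point of $H$ on that surface, and the linear model $\R^2\times\C$ of the action gives coordinates of the cut kind.

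A $j$-dependent change of $(x,y)$ now brings $H$ to the stated form. For saddles this is the equivariant Morse lemma with a parameter. For cusps it follows from the splitting lemma and the versality of $x^3+ax+b$; compare \cite[Lemma 2.2]{BGK}. We have $\omega=dj\wedge d\theta+d\alpha$ for a one-form $\alpha$ in $(x,y,j)$. After changing the sign of $y$ if necessary, $d\alpha\equiv\rho\,dx\wedge dy$ modulo $dj$ with $\rho>0$. Hence $\alpha+R\,dx=dw+v\,dj$ for smooth functions $v,w$, which we average in the twisted case. Replacing $\theta$ by $\theta-v$ gives \eqref{e.block}.

At an isolated fixed point, $dH=0$ and the linearization of $X_J$ is invertible with imaginary eigenvalues. So such a point, if non-elliptic, is focus-focus. By \cite{VW} there are Darboux coordinates in which $F$ is a local diffeomorphism composed with $(q_1,q_2)$. Periodicity and effectiveness give $J=j_0\pm q_1$. The maps $(z,\zeta)\mapsto(\zeta,-z)$ and $(z,\zeta)\mapsto(\bar z,\bar\zeta)$ adjust the signs.
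\end{proof}

The \textbf{separatrices} of $p$ are the components of its fiber in the block, with $p$ removed. Saddles and cut saddles have two incoming and two outgoing separatrices. The other blocks have one of each. For the three kinds of saddles, the set $H=b(J)$ divides the block into \textbf{upper} and \textbf{lower quadrants}, according to the sign of $H-b(J)$.

In a cusp block, for $a(j)<0$ there are an elliptic orbit and a saddle with a homoclinic loop. The region inside these loops is the \textbf{flap}. It consists of the elliptic orbits and of closed reduced trajectories, which we call \textbf{ovals}.

In a planar block the reduced flow is generated by $-\kappa\rho^{-1}\Xi$, where
\[
\Xi=2y\,\partial_x-V_x\,\partial_y .
\]
So the reduced flow traverses an arc in time $\int\rho\,dt$, where $t$ is the time of $\Xi$.

\section{The invariants of a hypersemitoric system}\label{s.inv}

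\subsection{The orbit space}
Let $O=M^\circ/\R^2$, and let $\pi\colon O\to B$ be the natural map. For $U\subset O$, let $M_U$ be the union of the orbits in $U$. In a chart \eqref{e.chart}, the map $F$ is injective on
\[
\{x_1=x_2=0,\ \ y_i\ge0\text{ for elliptic }i\}.
\]
This set therefore projects homeomorphically onto an open subset of $O$. So $O$ is a surface with corners, with charts given by $F$. A section of $M_U\to U$ is \textbf{Lagrangian} if it is locally of this form. On regular orbits this is the usual notion.

Let $\cC$ be the sheaf on $O$ of smooth invariant functions. By Whitney's theorem on even functions, these are the functions that are locally of the form $f\circ F$. Let $\cA\subset\cC$ be the kernel of $\exp$.

Let $T\subset O$ be the open set of compact orbits. These orbits are leaves, so $T$ is also an open subset of $B$. On $T$, the sheaf $\cA$ is the locally constant sheaf of integral affine functions of the toric momentum map. At a noncompact orbit its stalk is $\R+\Z J$. Indeed, if $\exp(f)=\mathrm{id}$, then $2\pi\,\partial_hf$ is zero or a period of the reduced flow, and such periods tend to infinity as one approaches the orbit.

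A circle action on a connected manifold is trivial if it is trivial on an open set. Hence the stalks of $\cA$ on $B\setminus T$ are also $\R+\Z J$, whether or not we require smoothness along $\Sigma$. So the sheaf $\cA$ on $O$ is the pullback of the sheaf $\cA$ on $B$.

The next lemma is the action-angle theory of \cite{Du,DD,BM}, applied to a base that need not be Hausdorff.

\begin{lemma}\label{l.torsor}
Let $U\subset O$ and $\tilde U\subset\tilde O$ be open, with Lagrangian sections $s$ and $\tilde s$.
\begin{enumerate}
\item If a homeomorphism $\psi\colon U\to\tilde U$ preserves $F$ and $\cA$, there is a unique isomorphism $M_U\to\tilde M_{\tilde U}$ covering $\psi$ and sending $s$ to $\tilde s$.
\item Every automorphism of $M_U$ covering the identity is locally $\exp(f)$ with $f\in\cC$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The stabilizer of a regular orbit $o$ is $\{2\pi\,df(o):f\in\cA_o\}$. So on regular orbits the only possible map, $\Phi^\tau s(o)\mapsto\tilde\Phi^\tau\tilde s(\psi(o))$, is well defined. It is symplectic, since both parametrizations pull the symplectic form back to $dj\wedge d\tau_1+dh\wedge d\tau_2$.

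At an elliptic orbit, use the charts that define $s$ and $\tilde s$. An elliptic $q_i$ is the primitive element of $\cA$ that vanishes on the corresponding boundary edge and is positive inside. Hence $\tilde q_i=q_i$, after ordering the indices suitably. If both indices are elliptic, our map is the identity in these charts. If only the first is, write $\tilde q_2=G(q_1,q_2)$. Then the map divides $x_2$ by $\partial_2G$ and rotates the plane $(x_1,y_1)$ by the angle $-x_2\partial_1G/\partial_2G$. In both cases it extends smoothly near $s(o)$, and hence along $o$ by equivariance. The same holds for its inverse.

(2) After composing with some $\Phi^\tau$, the automorphism fixes the origin of a chart \eqref{e.chart}. It preserves $q_1,q_2$ and commutes with their flows. So it translates $x_i$ by some $\alpha_i(q)$ for non-elliptic $i$, and multiplies $y_i+\sqrt{-1}\,x_i$ by $e^{\sqrt{-1}\,\alpha_i(q)}$ for elliptic $i$. Restrict it to $x=0$ and apply Whitney's theorem in the elliptic variables. This shows that the $\alpha_i$ are smooth up to the boundary. As the map is symplectic, $\sum\alpha_i\,dq_i$ is closed, so it equals $2\pi\,df$.
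\end{proof}

Thus the Lagrangian sections form a torsor under the sheaf $\cC/\cA$.

\begin{definition}
The class of this torsor is denoted by $c\in H^1(O,\cC/\cA)$. The \textbf{refined invariant} consists of $(B,F,\cA)$, the map $\pi\colon O\to B$, and $c$. Isomorphisms of affine or refined invariants are homeomorphisms preserving all the data.
\end{definition}

By Lemma~\ref{l.torsor}, isomorphisms $M^\circ\to\tilde M^\circ$ over a homeomorphism $O\to\tilde O$ preserving $F$ and $\cA$ are the same as isomorphisms of these torsors.

\subsection{Local models}\label{s.models}
A \textbf{port} of a block is a Lagrangian section through a point of a separatrix. A \textbf{passage time} is the time that the reduced flow needs to go through the block from an incoming to an outgoing port. It is a function of $(j,h)$ and tends to infinity at $F(p)$. A change of ports changes it by a function that is smooth near $F(p)$.

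A \textbf{toric model} is an invariant neighborhood of an orbit in $(T^*S^1)^k\times\C^{2-k}$ with $F=g\circ\mu$. Here $\mu$ is the toric momentum map and $g$ is a local diffeomorphism whose first component is a primitive integral affine function.

A \textbf{graph model}, a symplectic version of the atoms of \cite{BF}, is built over a small disc $\Delta$ centered at $(j_0,h_0)$ from:
\begin{itemize}
\item finitely many blocks with $F(p)=(j_0,h_0)$, with a port over $\Delta$ on each separatrix;
\item a bijection from the outgoing to the incoming ports, such that the resulting directed graph is connected;
\item for each edge $e$ of the graph, a smooth function $f_e$ on $\Delta$ with $\partial_hf_e>0$.
\end{itemize}
If one block is a cut saddle, then all must be, on the same side of $j_0$, and $\Delta$ is a half-disc. Keep the part of each block that lies over $\Delta$ and is bounded by the $S^1$-orbits of its ports. For each edge insert the tube
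\[
\{(j,h,\theta,\tau)\in\Delta\times S^1\times\R:\ 0\le\tau\le2\pi\,\partial_hf_e\},\qquad\omega=dj\wedge d\theta+dh\wedge d\tau,
\]
with the circles over $j_0$ collapsed if $\Delta$ is a half-disc. Glue by the flows, so that the outgoing port is $\{\theta=\tau=0\}$ and the incoming port is the graph of $2\pi\,df_e$. The result is proper over $\Delta$ and has only hypersemitoric singularities.

Every leaf of a hypersemitoric system has a neighborhood isomorphic to a model. For leaves in $T$ this is the toric normal form. Any other leaf is, modulo $S^1$, a finite graph whose vertices are its non-elliptic orbits. Choose blocks and ports at the vertices. The two ports on an edge $e$ are Lagrangian sections through the same orbit, so they differ by some $\exp(f_e\circ F)$.

\begin{definition}
An \textbf{affine datum} consists of a connected Hausdorff space $B$, a continuous map $F=(J,H)\colon B\to\R^2$ with $J$ proper, and a sheaf $\cA$ of continuous functions. A \textbf{refined datum} has in addition a continuous map $\pi\colon O\to B$ and a class $c\in H^1(O,\cC/\cA)$, with $\cC$ defined by $F$ as above.

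A datum is \textbf{admissible} if, over a neighborhood of each point of $B$, it is isomorphic to the invariant of a saturated open subset of a model. An affine datum is \textbf{simple admissible} if toric models and graph models with one block suffice.
\end{definition}

\begin{example}
On each local component of $T$ we have $\cA=\R+\Z J+\Z I$, and $I$ is given by the usual period integral. Consider a saddle with ports $\{x=\pm\delta,\ \theta=0\}$ and with two edges closing up the lower quadrants. Then
\[
I_\pm=f_\pm+\frac1{2\pi}\iint_{\substack{y^2+V\le h\\0\le\pm x\le\delta}}\rho\,dx\,dy,\qquad
I=f_++f_-+\frac1{2\pi}\iint_{\substack{y^2+V\le h\\|x|\le\delta}}\rho\,dx\,dy
\]
on the two components below $h=b(j)$ and the one above it, respectively. The functions $\rho$, $b$ and $f_\pm$ are free, apart from the positivity conditions.
\end{example}

\section{Rigidity of blocks}\label{s.rigid}
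The results of this section are versions, with a parameter and with $F$ preserved exactly, of results in \cite{CV,DMT} for saddles, \cite{KM} for cusps, and \cite{VN,PT} for focus-focus points. We prove them in the form that we need. The splitting by parity and the expansion in powers of $y$ follow \cite{KM}.

\subsection{The cohomological equation}
\begin{lemma}\label{l.cohom}
Let $\sigma(x,y,j)$ be smooth near $(0,0,j_0)$. Assume one of the following.
\begin{enumerate}
\item[(a)] $V=b(j)-x^2$, with $j$ possibly restricted to one side of $j_0$. For each $j$ in a dense set there is a quadrant such that $\int\sigma\,dt$, taken across it between two fixed transversals, is smooth in $h$ up to $h=b(j)$.
\item[(b)] $V$ is the potential of a cusp, and $\oint\sigma\,dt=0$ on all ovals.
\end{enumerate}
Then $\sigma=\Xi u$ near $(0,0,j_0)$ for a smooth function $u$.
\end{lemma}
\begin{proof}
Both hypotheses persist when we subtract a function $\Xi u$ from $\sigma$. In case (b), the condition in (a) holds at each nearby saddle, in the quadrant filled by ovals, since the rest of an oval contributes a smooth function of $h$. Put $P(x,h,j)=h-V(x,j)$. For any function $U(x,h,j)$ we have
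\begin{equation}\label{e.U}
\Xi\bigl[U(x,y^2+V,j)\bigr]=2y\,U_x(x,y^2+V,j).
\end{equation}

\emph{Step 1: the odd part.} The part of $\sigma$ that is odd in $y$ can be written as $2yG(x,y^2,j)$ with $G$ smooth near $(0,0,j_0)$. By \eqref{e.U} it is removed by $U=\int_0^xG(x',P(x',h,j),j)\,dx'$. So we may assume that $\sigma$ is even in $y$.

\emph{Step 2: if $\sigma=y^{2n}r$, then $r$ vanishes on the curve $y=V_x=0$.} At a minimum of $V$, the integral over small ovals is $(r+o(1))\oint y^{2n}dt$, so $r=0$ there.

At a saddle where the condition in (a) holds, fix $j$. Choose a Morse coordinate $\hat x$ for $V$ and put $\xi=y+\hat x$, $\eta=y-\hat x$. The trajectories are $\xi\eta=\epsilon$, where $\epsilon$ is $h$ minus the critical value. Moreover $\sigma\,dt=G\,d\xi/\xi$, where $G=(\xi+\eta)^{2n}\hat r$ and $\hat r$ is $r$ times a nonvanishing smooth function. Repeated use of Taylor's formula gives
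\[
G=\sum_{i\le n}(\xi\eta)^i\bigl(c_i+\xi u_i(\xi)+\eta v_i(\eta)\bigr)+(\xi\eta)^{n+1}G_1,
\]
with $c_i=0$ for $i<n$ and $c_n=\binom{2n}{n}\hat r(0)$. Since $d\xi/\xi=-d\eta/\eta$ on a trajectory, the terms with $u_i$ and $v_i$ integrate to smooth functions of $\epsilon$. Up to a smooth function, the integral across the quadrant is therefore
\[
-c_n\epsilon^n\log|\epsilon|+O\bigl(|\epsilon|^{n+1}\log|\epsilon|\bigr).
\]
Its smoothness forces $c_n=0$. Thus $r$ vanishes on a dense subset of the curve, and so on all of it.

\emph{Step 3: reduction to a flat function.} The differential of $V_x$ does not vanish on $V_x=0$. So Step 2 gives $r(x,0,j)=-(2n+1)V_x\,w_n(x,j)$ with $w_n$ smooth. Then $\sigma-\Xi(y^{2n+1}w_n)$ is even and divisible by $y^{2n+2}$. We iterate this on a fixed box, and use Borel's lemma to choose an odd function of $y$ with Taylor series $\sum y^{2n+1}w_n$. After subtracting its image under $\Xi$, we may assume that $\sigma$ is even and flat along $y=0$.

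\emph{Step 4: the flat part.} The function
\[
G(x,h,j)=\frac{\sigma(x,\sqrt P,j)}{2\sqrt P}\quad\text{for }P>0,\qquad G=0\quad\text{for }P\le0,
\]
is smooth. Put $U=\int_{x_0}^xG\,dx'$, where $x_0=0$ in case (a) and $x_0$ is a small positive number in case (b). We claim that $U=0$ wherever $P<0$, for $(h,j)$ near the central value.

In case (a), the set $\{x:P<0\}$ is empty or an interval containing $x_0$. In case (b), it consists of an interval containing $x_0$ and possibly a second interval. The gap between the two is a point or the projection of an oval, and the integral of $G$ over it is $\frac12\oint\sigma\,dt=0$. This proves the claim. So $U$ is flat along $P=0$, and $u=\operatorname{sgn}(y)\,U(x,y^2+V,j)$ is smooth. By \eqref{e.U}, $\Xi u=\sigma$.
\end{proof}

\subsection{Comparison of blocks}
\begin{proposition}\label{p.rigid}
Let $p$ and $\tilde p$ have blocks of the same kind, with $F(p)=\tilde F(\tilde p)$. They have isomorphic neighborhoods in each of the following cases.
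\begin{enumerate}
\item[(a)] The blocks are saddles, twisted saddles or cut saddles with the same curve $b$. We are given a bijection of separatrices that respects directions and upper quadrants. For each $j$ in a dense set, the passage times through some pair of corresponding quadrants differ by a function of $h$ that is smooth up to $b(j)$. In this case the isomorphism can be chosen to induce the given bijection.
\item[(b)] The blocks are cusps with the same elliptic and the same hyperbolic critical values, and ovals with the same value of $F$ have the same period.
\item[(c)] The blocks are focus-focus, and the difference of the passage times extends smoothly over $F(p)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first arrange, in (a) and (b), that the two blocks differ only in $\rho$. In (a), identify them by the identity or by $(x,y)\mapsto(-x,-y)$, whichever induces the given bijection.

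In (b), the elliptic and hyperbolic values are $\kappa\bigl(b\mp2(-a/3)^{3/2}\bigr)$. So $\kappa=\tilde\kappa$, and $V=\tilde V$ wherever $a(j)\le0$. Put $V_t=V+t(\tilde V-V)$. Where $a(j)>0$, the function $\partial_xV_t$ is bounded below by a positive multiple of $|j-j_0|$, while $\tilde V-V$ is flat at $j=j_0$. So the vector field $-\bigl((\tilde V-V)/\partial_xV_t\bigr)\partial_x$, extended by zero, is smooth. Its flow gives a change of $x$ after which $V=\tilde V$.

Now $\sigma=\tilde\rho-\rho$ satisfies the hypothesis of Lemma~\ref{l.cohom}. So there is a smooth $u$ with $du\wedge dH\equiv\sigma\,dx\wedge dy$ modulo $dj$. The Poincar\'e lemma with parameter $j$ gives a smooth $v(x,y,j)$ with
\[
\tilde\omega-\omega=d(u\,dH+v\,dJ).
\]
In the twisted case we average $u$ and $v$. The forms $\omega_t=\omega+t(\tilde\omega-\omega)$ are symplectic, and $J$ and $H$ commute for each of them. Moser's vector field is $uX_H^t+vX_J^t$, where $X^t$ refers to $\omega_t$. It preserves $F$ and is tangent to $p$. So its flow exists near $p$ up to time one, preserves each separatrix, and gives the isomorphism.

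(c) Write $\tilde Q=K(j-j_0,Q)$, $G(q)=(q_1,K(q))$ and $K_i=\partial K/\partial q_i$. The flow of $q_2$ is $(e^tz,e^{-t}\zeta)$, so the passage time is $-\partial_hQ\,\log|q|$ plus a smooth function. The hypothesis therefore says that
\[
D(q)=\log|q|-K_2(q)\log|G(q)|
\]
is smooth at $0$. Boundedness of $D$ gives $K_2(0)=1$. Its limits along rays must agree, which gives $K_1(0)=0$. Suppose that $K-q_2$ has a nonzero leading homogeneous part $L$, of degree $n\ge2$. Then
\[
D=-\partial_2L\,\log|q|-q_2L/|q|^2+o(|q|^{n-1}).
\]
Smoothness forces $\partial_2L=0$, so $L$ is a multiple of $q_1^n$. It also forces $q_2L/|q|^2$ to be a polynomial, so $L=0$, a contradiction. Hence $K-q_2$ is flat.

For $z\ne0$ we have $\omega=dq_2\wedge d\log|z|+dq_1\wedge d\arg z$. The cotangent lift of $G$ in these coordinates is
\[
\tilde z=z\,e^{\lambda\log|z|},\qquad
\tilde\zeta=\zeta\,\frac{K-iq_1}{q_2-iq_1}\,e^{-\lambda\log|z|},\qquad
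\lambda=\frac{1-K_2-iK_1}{K_2}.
\]
Since $\lambda$ is flat in $q$ and $|q|\le|z|$ near the origin, $\lambda\log|z|$ is smooth. The fraction in $\tilde\zeta$ is smooth as well. So the lift is a symplectomorphism near $0$. It sends $q$ to $G(q)$, and hence intertwines $F$ and $\tilde F$.
\end{proof}

\section{Classification of hypersemitoric systems}\label{s.ext}

In this section $N$ and $\tilde N$ are saturated open subsets of hypersemitoric systems or of models, and $\varphi\colon N^\circ\to\tilde N^\circ$ is an isomorphism covering a homeomorphism of their leaf spaces.

\subsection{Extension over the non-elliptic orbits}
\begin{lemma}\label{l.cont}
The map induced by $\varphi$ extends to a homeomorphism $\bar\varphi\colon N/S^1\to\tilde N/S^1$. It preserves $F$, the reduced flow, and the kinds of blocks.
\end{lemma}
\begin{proof}
We work in the quotients by $S^1$. There $\Sigma$ is locally a point or an arc in a three-dimensional space, and it meets each level of $J$ in a discrete set. Each point of $\Sigma$ has arbitrarily small neighborhoods $W$ with $W\setminus\Sigma$ connected.

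Let $p\in\Sigma$ and $j_0=J(p)$. The projections to the leaf spaces are proper, so there is a sequence $m_n\to p$ outside $\Sigma$ whose images converge to a point $\tilde p$. As $\varphi^{-1}$ is continuous, $\tilde p\in\tilde\Sigma$. Let $K$ be a compact neighborhood of $\tilde p$ that contains no other point of $\tilde\Sigma$ on the level $j_0$. For small $\epsilon$, the set $\partial K\cap\{|\tilde J-j_0|\le\epsilon\}$ is compact and misses $\tilde\Sigma$. Its preimage is compact and misses $\Sigma$, so it is disjoint from a neighborhood $W\subset\{|J-j_0|<\epsilon\}$ of $p$ with $W\setminus\Sigma$ connected. The image of $W\setminus\Sigma$ is connected, meets $K$ and avoids $\partial K$. So it lies in $K$.

Since $K$ can be arbitrarily small, the map extends continuously at $p$. The same applies to its inverse. By continuity, $\bar\varphi$ preserves $F$ and the reduced flow.

Finally, focus-focus points are the isolated points of $\Sigma$. Cut saddles are the points of $\Sigma$ where $J$ has a local extremum. Cusps are the remaining endpoints of arcs of $\Sigma$. Saddles and twisted saddles differ in the number of separatrices.
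\end{proof}

\begin{lemma}\label{l.aut}
Let $W$ be an $S^1$-invariant neighborhood of a non-elliptic orbit $p$. Let $\chi\colon W\setminus\Sigma\to N^\circ$ be a symplectic embedding that preserves $F$ and maps each separatrix of $p$ into itself near $p$. Assume that, modulo $S^1$, $\chi$ extends continuously to $p$ and fixes it. Then, after shrinking $W$, we have $\chi=\exp(f)$ for a smooth function $f$ on $W\setminus\Sigma$ that is locally constant on orbits. Moreover:
\begin{enumerate}
\item near the $i$-th separatrix $f=f_i\circ F$, and all the $f_i$ have the same $1$-jet at $F(p)$;
\item if $p$ is not parabolic, $f$ extends smoothly to $W$;
\item if $p$ is parabolic, $f=f_1\circ F+k$, where $k$ vanishes outside the flap.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a port $s_i$ on each separatrix. The Lagrangian sections $s_i$ and $\chi s_i$ pass through the same orbit. So $\chi s_i=\exp(f_i\circ F)s_i$ for a smooth germ $f_i$, and $\chi=\exp(f_i\circ F)$ on the local orbits through $s_i$.

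Suppose that trajectories pass from $s_i$ to $s_l$. Then $2\pi\,d(f_i-f_l)$ stabilizes their orbits. Its $h$-component is bounded, whereas the passage time tends to infinity at $F(p)$. So near $F(p)$ this component vanishes, and $f_i-f_l\in\R+\Z j$ on the connected set of values of these trajectories. Adding elements of $\R+\Z j$, we may give all the $f_i$ the same $1$-jet at $F(p)$. Then $f_i=f_l$ on that set of values.

For a focus-focus point, this gives $f_1=f_2$, and we take $f=f_1\circ F$. For the three kinds of saddles, put $f=f_i\circ F$ on the quadrants adjacent to $s_i$. Functions of adjacent ports agree on one side of the curve $h=b(j)$. So all differences $f_i-f_1$ are flat along this curve, and $f$ is smooth on $W$.

For a cusp we again have $f_1=f_2$. The map $\chi_1=\exp(-f_1\circ F)\circ\chi$ is the identity outside the flap, including on the homoclinic loops by continuity. By continuity at $p$, it maps small ovals to ovals, and so it preserves each of them. The orbit space of the flap is contractible and $\cA$ is constant on it. So Lemma~\ref{l.torsor} gives $\chi_1=\exp(k)$ on the flap, for a smooth invariant function $k$.

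Near each homoclinic loop, the same lemma gives $\chi_1=\exp(k_0)$ for a unique smooth $k_0$ that vanishes on the outer side. These germs fit together along the arc of loops. On the inner side, $k-k_0$ is a section of $\cA$, and so it is the restriction of a single action function of the flap. After subtracting this function from $k$, the extension of $k$ by zero is smooth on $W\setminus\Sigma$.
\end{proof}

\begin{theorem}\label{t.ext}
There is a smooth invariant function $k$ on $N^\circ$ such that $\varphi\circ\exp(k)$ extends to an isomorphism $N\to\tilde N$. If $N$ has no parabolic orbits, then $\varphi$ itself extends.
\end{theorem}
\begin{proof}
Let $p$ be a non-elliptic orbit and $\tilde p=\bar\varphi(p)$. By Lemma~\ref{l.cont}, $\varphi$ matches critical values, separatrices, quadrants and ovals near $p$ and $\tilde p$. It preserves periods, and it preserves passage times if we use corresponding ports. So Proposition~\ref{p.rigid} gives an isomorphism $\varphi_0$ of neighborhoods that acts on separatrices as $\varphi$ does. Lemma~\ref{l.aut} applies to $\varphi_0^{-1}\circ\varphi$, so $\varphi=\varphi_0\circ\exp(f)$ near $p$.

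First let $p$ be parabolic, and write $f=f_1\circ F+k_p$. Let $\beta$ be a cutoff function with small support that equals $1$ near $J(p)$. Then $\beta(J)k_p$ extends by zero to a smooth invariant function on $N^\circ$. Near $p$ we have $\varphi\circ\exp(-\beta(J)k_p)=\varphi_0\circ\exp(f_1\circ F)$, which is smooth on a full neighborhood of $p$. The parabolic orbits form a locally finite family, so we can make this correction at all of them at once.

Now apply the first paragraph to the corrected map at the other non-elliptic orbits. There $f$ is smooth across $\Sigma$, so the map extends as a local isomorphism. The extension is bijective, because it induces a bijection of the $S^1$-orbits and is an isomorphism near each orbit in $\Sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.all}}
The refined invariant of a system is admissible by Section~\ref{s.models}. An isomorphism of refined invariants identifies the classes $c$, so it lifts to an isomorphism of torsors, that is, to an isomorphism $M^\circ\to\tilde M^\circ$. Theorem~\ref{t.ext} turns this into an isomorphism $M\to\tilde M$. The correction $\exp(k)$ does not change the induced maps of $O$ and $B$.

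Conversely, take an admissible refined datum. Each $\ell\in B$ has a neighborhood that is realized by a piece of a model in which only the leaf over $\ell$ can contain parabolic orbits. As $J$ is proper, we can choose a locally finite cover by such neighborhoods $U_\alpha$, with distinct centers and with realizations $N_\alpha$. Remove from each $U_\alpha$ the centers of the others. Then no parabolic orbit lies over an overlap.

Choose a torsor on $O$ with class $c$, and identify it over each $\pi^{-1}(U_\alpha)$ with the torsor of Lagrangian sections of $N_\alpha$. This gives isomorphisms $N_\alpha^\circ\to N_\beta^\circ$ over the overlaps that satisfy the cocycle condition. By Theorem~\ref{t.ext} they extend over the non-elliptic orbits, and the cocycle condition persists by continuity.

Gluing gives a symplectic manifold $M$ with a proper map onto $B$ whose fibers are connected. It is Hausdorff because $B$ and the $N_\alpha$ are. It is connected, and $J$ is proper on it. So $M$ is a hypersemitoric system, and it has the given refined invariant. \qed

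\section{Simple and transverse systems}\label{s.simple}

\subsection{Isomorphisms near a leaf}\label{s.local}
A \textbf{sheet} at $\ell\in B$ is a local component of $T$. By Section~\ref{s.models}, $B$ has the following form near a simple leaf $\ell\notin T$.
\begin{itemize}
\item Focus-focus: a disc, in which only $\ell$ lies outside $T$.
\item Twisted saddle: a disc, divided into two sheets by the curve $h=b(j)$.
\item Saddle or cut saddle: the graph is a figure eight, whose loops close up either both upper or both lower quadrants. On that side of $h=b(j)$ there are two sheets, whose tori pass through the block once. On the other side there is one sheet.
\item Cusp: a disc slit along the arc of hyperbolic values, with the sheet of the flap attached along the slit.
\end{itemize}
Near a crossing, $B\setminus T$ consists of two arcs through $\ell$. The sheaf $\cA$ determines $T$, and these cases are distinguished by the topology of $(B,T)$ and the local extrema of $J$. So an isomorphism $\psi$ between the affine invariants of transverse systems preserves crossings, kinds of blocks, and curves of critical values.

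The graph of a crossing has two vertices, with curves $b_1$ and $b_2$. The regular leaves over $(j,h)$ are the cycles obtained by splitting the $i$-th vertex along its upper or lower quadrants, according to the sign of $h-b_i(j)$. Hence an isomorphism of such graphs that respects directions, upper quadrants and the curves $b_i$ induces a local homeomorphism of leaf spaces. We call $\psi$ \textbf{coherent} if it is induced in this way near each crossing. This holds whenever $\psi$ comes from an isomorphism of systems.

\begin{proposition}\label{p.semiglobal}
A coherent isomorphism $\psi$ of affine invariants lifts to an isomorphism of systems near each simple leaf and each crossing.
\end{proposition}
\begin{proof}
On $T$ this is Lemma~\ref{l.torsor}. Consider a leaf outside $T$.

\emph{Step 1: the blocks.} On a sheet, the period of the reduced flow is $2\pi|\partial_hI|$, where $I$ generates $\cA/(\R+\Z J)$. So $\psi$ preserves periods. For tori that pass through a block exactly once, the period is the passage time plus a smooth function. Hence Proposition~\ref{p.rigid} applies to a simple leaf; for a cusp we use the periods on the flap. For a figure eight we choose the bijection of separatrices that matches the two sheets as $\psi$ does.

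At a crossing we use the bijections given by coherence. For $j\ne j_0$ the two saddles lie on different leaves, each of which is a figure eight. So the hypothesis of Proposition~\ref{p.rigid}(a) holds for all $j\ne j_0$.

\emph{Step 2: the edges.} We may now regard both systems as graph models with the same graph, blocks and ports. Put $r_e=\tilde f_e-f_e$. For a cycle $\gamma$ of the graph, put $r_\gamma=\sum_{e\in\gamma}r_e$. The period vector of a torus following $\gamma$ is the sum of contributions of the blocks and of $2\pi\,df_e$ for $e\in\gamma$. As $\psi$ preserves $\cA$, we get
\begin{equation}\label{e.cycles}
r_\gamma\in\R+\Z j\quad\text{on each connected set of values over which tori follow }\gamma.
\end{equation}
Two changes are allowed. We may add an element of $\R+\Z j$ to any $r_e$. We may also compose the identification of a block with $\exp(k)$, where $k$ is a smooth invariant function on the block. This changes each $r_e$ by the difference of the values of $k$ at the two ends of $e$. It suffices to reach $r_e=0$ for all $e$, since then the identifications of the blocks extend over the tubes.

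\emph{Step 3: one block.} If there is one edge, \eqref{e.cycles} holds on a dense set with at most two components. So $r_e\in\R+\Z j$, and we are done.

For a figure eight, we can arrange $r_1=r_2=0$ on the side with two sheets. On the other side, \eqref{e.cycles} and smoothness give $r_1+r_2=0$. A quadrant on that side is bounded by the incoming end of one loop and the outgoing end of the other. Let $k$ be $\pm r_1\circ F$ on this quadrant and zero elsewhere. It is smooth, since $r_1$ is flat along the critical curve. With the appropriate sign, it removes both $r_1$ and $r_2$.

\emph{Step 4: a crossing.} The graph has either two edges in each direction between its vertices, or one edge in each direction and two loops. In both cases the directed simple cycles generate its first integral homology. By transversality, all four sign patterns of $(h-b_1,h-b_2)$ occur on sectors at $(j_0,h_0)$. So each directed simple cycle is followed by tori over some sector. By \eqref{e.cycles}, the Taylor series at $(j_0,h_0)$ of the cochain $(r_e)$ has all its periods in $\R+\Z j$.

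Take an edge $e_0$ joining the two vertices, and use $k=\pm r_{e_0}\circ F$ on one block to make $r_{e_0}=0$. Then the Taylor series of every $r_e$ lies in $\R+\Z j$, and we subtract it. Now all $r_e$ are flat at $(j_0,h_0)$, and \eqref{e.cycles} becomes $r_\gamma=0$.

Choose a partition of unity on the punctured disc that is homogeneous of degree zero in the coordinates $(h-b_1,h-b_2)$ and subordinate to the four open coordinate half-planes. Multiplying the $r_e$ by its members preserves smoothness, by flatness, and preserves the relations $r_\gamma=0$. The problem is linear, so we may assume, say, that all $r_e$ vanish for $h\le b_2(j)$.

Any two smooth functions vanishing for $h\le b_2(j)$, one for each upper quadrant of the second block, define a smooth invariant function on that block. So we can treat the second vertex as two vertices of valence two. The graph then becomes a subdivided figure eight, possibly with a disjoint circle. The sum of the $r_e$ along the circle is zero. By Step 3, a function on the first block makes the sums along both loops of the figure eight zero; it also vanishes for $h\le b_2(j)$. The functions at the two vertices of valence two then remove all the $r_e$.
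\end{proof}

\subsection{The global obstruction}
We now glue as in \cite{Zu}. The sheaf $\pi_*\cC$ on $B$ is fine, since a bump function of $F$ near a leaf can be extended by zero to $B$. So the sheaf $\cG=\pi_*\cC/\cA$ satisfies
\begin{equation}\label{e.fine}
H^i(B,\cG)\cong H^{i+1}(B,\cA)\qquad(i\ge1).
\end{equation}

\begin{lemma}\label{l.G}
For a transverse system, $\exp$ identifies $\cG$ with the sheaf of automorphisms of $M^\circ$ that cover the identity of $B$.
\end{lemma}
\begin{proof}
Injectivity was shown in Section~\ref{s.inv}, and surjectivity on $T$ is Lemma~\ref{l.torsor}. Let $\chi$ be an automorphism over a neighborhood of a leaf outside $T$. By Lemma~\ref{l.cont}, it extends continuously modulo $S^1$.

On a simple leaf, $\chi$ fixes the non-elliptic orbit and each of its separatrices; for a figure eight this is because it preserves the two sheets. By continuity along the arcs of saddles, the same holds at a crossing. So Lemma~\ref{l.aut} writes $\chi=\exp(f)$ near each vertex of the leaf. The functions obtained at the two ends of an edge differ by an element of $\R+\Z j$. As the graph is connected, we can adjust them so that all have the same $1$-jet. Then they agree along each edge and define a section of $\pi_*\cC$.
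\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.transverse}]
Let $\psi$ be coherent. By Proposition~\ref{p.semiglobal} and Lemma~\ref{l.G}, the local isomorphisms $M^\circ\to\tilde M^\circ$ covering $\psi$ form a $\cG$-torsor on $B$. Let $\ob(\psi)\in H^1(B,\cG)\cong H^2(B,\cA)$ be its class. It vanishes if and only if there is a global such isomorphism. By Theorem~\ref{t.ext}, this is the case if and only if $\psi$ is induced by an isomorphism $M\to\tilde M$.

Given $\xi\in H^1(B,\cG)$, reglue $M^\circ$ by a cocycle representing $\xi$. This changes only the class $c$, and gives an admissible refined datum. By Theorem~\ref{t.all} it belongs to a system $M_\xi$. This system has the affine invariant of $M$, it is isomorphic to $M$ near each leaf, and the identity of $B$ has obstruction $\xi$.
\end{proof}

\subsection{Classification of simple systems}
\begin{proposition}\label{p.vanish}
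For a simple hypersemitoric system, $H^2(B,\cA)=0$.
\end{proposition}
\begin{proof}
Choose an increasing sequence $(j_n)_{n\in\Z}$, unbounded in both directions, that avoids the values of $J$ at fixed points of $S^1$ and at parabolic points. Put $B_n=J^{-1}([j_{-n},j_n])\subset B$ for $n\ge0$. We claim that
\[
H^2_c(B_{n+1}\setminus B_n,\cA)=0.
\]
The space $B_0$ has dimension at most one. So the claim implies that $H^2(B_n,\cA)=0$ for all $n$, and that $H^1(B_{n+1},\cA)\to H^1(B_n,\cA)$ is onto. The proposition then follows from the Milnor exact sequence.

By symmetry it suffices to treat $Z=J^{-1}((j_n,j_{n+1}])$. The closed subset $Z\setminus T$ has dimension at most one, so $H^2_c(Z\cap T,\cA)\to H^2_c(Z,\cA)$ is onto. The set $Z\cap T$ is an oriented topological surface with boundary, and $\cA$ is locally constant on it. For a component $T_0$, Poincar\'e--Lefschetz duality gives
\[
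H^2_c(T_0,\cA)\cong H_0(T_0,\partial T_0;\cA).
\]
So it remains to show that $\partial T_0\ne\emptyset$.

Let $\ell$ be a maximum point of $J$ on the compact closure of $T_0$ in $B$. If $J(\ell)=j_{n+1}$, then near $\ell$ the space $B$ is the product of a graph and an interval of values of $J$. So $T_0$ meets the level $j_{n+1}$, and has boundary there. Otherwise $T_0$ contains a sheet at $\ell$. By the list in Section~\ref{s.local}, every sheet at a simple leaf contains elliptic orbits or contains points with $J>J(\ell)$. The second possibility is excluded by the choice of $\ell$. Elliptic orbits are boundary points, so $\partial T_0\neq\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.simple}]
For simple systems coherence is vacuous. By Theorem~\ref{t.transverse} and Proposition~\ref{p.vanish}, every isomorphism of affine invariants lifts.

Now let $(B,F,\cA)$ be a simple admissible datum, with local realizations $N_\alpha$. By Proposition~\ref{p.semiglobal}, the $N_\alpha^\circ$ are locally isomorphic over the overlaps. By Lemma~\ref{l.G}, their automorphism sheaves are abelian, so they glue canonically to a sheaf $\cG$ on $B$, which satisfies \eqref{e.fine}. After refining the cover, choose isomorphisms over all overlaps. Their triple products form a \v Cech $2$-cocycle with values in $\cG$.

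As $B$ is paracompact and has dimension two, $H^2(B,\cG)\cong H^3(B,\cA)=0$. So, after a further refinement, we can correct the isomorphisms to satisfy the cocycle condition. They then glue the orbit spaces and torsors of the $N_\alpha$ into an admissible refined datum. By Theorem~\ref{t.all} this datum belongs to a hypersemitoric system. The system is simple, because by Theorem~\ref{t.ext} it is isomorphic near each leaf to one of the $N_\alpha$.
\end{proof}

The following corollary does not assume that $H$ is preserved. It uses the notion of diffeomorphism between leaf spaces from \cite{KM}.

\begin{corollary}\label{c.fibration}
Let $\Psi\colon M\to\tilde M$ be a diffeomorphism between simple hypersemitoric systems that maps leaves onto leaves and satisfies $\tilde J\circ\Psi=J$. If the induced map $\psi\colon B\to\tilde B$ preserves $\cA$, then $\psi$ is induced by a symplectomorphism.
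\end{corollary}
\begin{proof}
The function $\hat H=\tilde H\circ\Psi$ is constant on leaves, so it commutes with $J$ and $H$. The system $\hat F=(J,\hat H)$ has the same leaves and the same sheaf $\cA$ as $F$. The type of a point of rank one depends only on the smooth germ of the momentum map, so these points of $\hat F$ are nondegenerate or parabolic.

Let $m$ have rank zero for $\hat F$. The Hamiltonian flow of $H\circ\Psi^{-1}$ preserves $\tilde F$, so it fixes the isolated rank zero point $\Psi(m)$. Hence $m$ has rank zero for $F$. The Hessians of $J$ and $\hat H$ at $m$ are independent and commute with the Cartan subalgebra of $F$, so they span it. Thus $m$ is nondegenerate. It is elliptic exactly when $\Psi(m)$ is, since this means that some combination of the Hessians is definite. So $\hat F$ is a simple hypersemitoric system, and Theorem~\ref{t.simple} applies to $\hat F$, $\tilde F$ and $\psi$.
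\end{proof}

\section{Examples}\label{s.examples}
The two examples below prove Proposition~\ref{p.sharp}. In both, $M=S^2\times S^2$, the function $J$ is the height on the first factor, and $(x,y,z)$ are Cartesian coordinates on the second. For each value of $J$, the function $H$ will be a Morse function on the second factor. So all singular points are nondegenerate.

\begin{example}
Let $H=x^2-y^2$ and $\omega_\lambda=\omega_{S^2}\oplus(1+\lambda z)\,\omega_{S^2}$, where $0\le\lambda<1$. The space $B$ and the map $F$ do not depend on $\lambda$. Every regular level circle of $H$ bounds a disc that is invariant under $z\mapsto-z$. The area of this disc does not depend on $\lambda$, and therefore neither does $\cA$.

On the other hand, the positive eigenvalues of the reduced flow at the two saddles $(0,0,\pm1)$ are $2/(1\pm\lambda)$. So these systems are pairwise non-isomorphic. The ratio of the eigenvalues distinguishes them even if $H$ may be replaced by a function of $(J,H)$.
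\end{example}

\begin{example}
Take the standard product form and $H=x^2-y^2+\epsilon(4J^2-1)z$, where $\epsilon>0$ is small. The saddles $(0,0,\pm1)$ have critical values $\pm\epsilon(4j^2-1)$. The system is transverse, with crossings at $j=\pm\frac12$. Over the open set
\[
\{|j|<\tfrac12,\ |h|<\epsilon(1-4j^2)\}
\]
lies a component of $T$ that is an open disc. Hence $H^2_c(T,\Z)\neq0$, and this group is infinite.

The quotient $\cA/(\R+\Z J)$ is the constant sheaf $\Z$ on $T$, extended by zero. Since $B$ has dimension two, $H^2(B,\cA)$ maps onto $H^2_c(T,\Z)$. So the proof of Theorem~\ref{t.transverse} gives infinitely many compact systems $M_\xi$ with the same affine invariant. They are isomorphic near every leaf, but no two of them are isomorphic over the identity of $B$.

The automorphism group of $(B,F,\cA)$ is finite. Indeed, $T$ is dense and has finitely many components, $F$ is locally injective on $T$ with finite fibers, and so an automorphism is determined by the images of one point from each component. Hence each isomorphism class contains only finitely many of the $M_\xi$, and there are infinitely many classes.
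\end{example}

\begin{thebibliography}{BMMT}
\bibitem[BF]{BF} A.~V. Bolsinov and A.~T. Fomenko, \emph{Integrable Hamiltonian systems: geometry, topology, classification}, Chapman \& Hall/CRC, 2004.
\bibitem[BGK]{BGK} A. Bolsinov, L. Guglielmi and E. Kudryavtseva, \emph{Symplectic invariants for parabolic orbits and cusp singularities of integrable systems}, Philos. Trans. Roy. Soc. A 376 (2018), arXiv:1802.09910.
\bibitem[BMMT]{BMMT} A. Bolsinov, V. Matveev, E. Miranda and S. Tabachnikov, \emph{Open problems, questions and challenges in finite-dimensional integrable systems}, Philos. Trans. Roy. Soc. A 376 (2018), arXiv:1804.03737.
\bibitem[BM]{BM} M. Boucetta and P. Molino, \emph{G\'eom\'etrie globale des syst\`emes hamiltoniens compl\`etement int\'egrables}, C. R. Acad. Sci. Paris S\'er. I 308 (1989).
\bibitem[CV]{CV} Y. Colin de Verdi\`ere and J. Vey, \emph{Le lemme de Morse isochore}, Topology 18 (1979).
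\bibitem[DD]{DD} P. Dazord and T. Delzant, \emph{Le probl\`eme g\'en\'eral des variables actions-angles}, J. Differential Geom. 26 (1987).
\bibitem[De]{De} T. Delzant, \emph{Hamiltoniens p\'eriodiques et images convexes de l'application moment}, Bull. Soc. Math. France 116 (1988).
\bibitem[DM]{DM} J.-P. Dufour and P. Molino, \emph{Compactification d'actions de $\R^n$ et variables action-angle avec singularit\'es}, MSRI Publ. 20, Springer, 1991.
\bibitem[DMT]{DMT} J.-P. Dufour, P. Molino and A. Toulet, \emph{Classification des syst\`emes int\'egrables en dimension 2 et invariants des mod\`eles de Fomenko}, C. R. Acad. Sci. Paris S\'er. I 318 (1994).
\bibitem[Du]{Du} J.~J. Duistermaat, \emph{On global action-angle coordinates}, Comm. Pure Appl. Math. 33 (1980).
\bibitem[EHS]{EHS} K. Efstathiou, S. Hohloch and P. Santos, \emph{On the affine invariant of simple hypersemitoric systems}, arXiv:2411.17509.
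\bibitem[El]{El} L.~H. Eliasson, \emph{Normal forms for Hamiltonian systems with Poisson commuting integrals: elliptic case}, Comment. Math. Helv. 65 (1990).
\bibitem[HP]{HP} S. Hohloch and J. Palmer, \emph{Extending compact Hamiltonian $S^1$-spaces to integrable systems with mild degeneracies in dimension four}, arXiv:2105.00523.
\bibitem[IKM]{IKM} A. Izosimov, B. Khesin and M. Mousavi, \emph{Coadjoint orbits of symplectic diffeomorphisms of surfaces and ideal hydrodynamics}, Ann. Inst. Fourier 66 (2016), arXiv:1504.05629.
\bibitem[Ku]{Ku} E. Kudryavtseva, \emph{Symplectic classification for universal unfoldings of $A_n$ singularities in integrable systems}, arXiv:2505.12169.
\bibitem[KM]{KM} E. Kudryavtseva and N. Martynchuk, \emph{$C^\infty$ symplectic invariants of parabolic orbits and flaps in integrable Hamiltonian systems}, arXiv:2110.13758.
\bibitem[MZ]{MZ} E. Miranda and N.~T. Zung, \emph{Equivariant normal form for nondegenerate singular orbits of integrable Hamiltonian systems}, Ann. Sci. \'Ecole Norm. Sup. 37 (2004).
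\bibitem[PPT]{PPT} J. Palmer, \'A. Pelayo and X. Tang, \emph{Semitoric systems of non-simple type}, arXiv:1909.03501.
\bibitem[PT]{PT} \'A. Pelayo and X. Tang, \emph{\vungoc's conjecture on focus-focus singular fibers with multiple pinched points}, J. Fixed Point Theory Appl. 26 (2024).
\bibitem[PV1]{PV1} \'A. Pelayo and S. \vungoc, \emph{Semitoric integrable systems on symplectic 4-manifolds}, Invent. Math. 177 (2009).
\bibitem[PV2]{PV2} \'A. Pelayo and S. \vungoc, \emph{Constructing integrable systems of semitoric type}, Acta Math. 206 (2011).
\bibitem[VN]{VN} S. \vungoc, \emph{On semi-global invariants for focus-focus singularities}, Topology 42 (2003).
\bibitem[VW]{VW} S. \vungoc\ and C. Wacheux, \emph{Smooth normal forms for integrable Hamiltonian systems near a focus-focus singularity}, Acta Math. Vietnam. 38 (2013).
\bibitem[Zu]{Zu} N.~T. Zung, \emph{Symplectic topology of integrable Hamiltonian systems, II: Topological classification}, Compositio Math. 138 (2003), arXiv:math/0010181.
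\end{thebibliography}
\end{document}
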